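\documentclass[11pt, twoside]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\F}{\mathcal F}
\begin{document}
\title{\Large\textbf{A SHORT PROOF OF THE LOWER BOUND\\ FOR BUTTERFLY SATURATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is butterfly-saturated if it is maximal subject to
containing no induced copy of the four-point poset known as the butterfly. Ivan
proved that every such family has at least $n+1$ members. We give a short,
self-contained proof of this theorem. The same argument yields her bound in terms
of the number of singletons, and it gives the lower bound $n+1$ for every complete
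bipartite poset on at least three points.
\end{abstract}

\section{Introduction}

We order the subsets of $[n]=\{1,2,\dots,n\}$ by inclusion. An \textit{induced
copy} of a finite poset $\mathcal P$ is a collection of sets that is isomorphic to
$\mathcal P$ under this order. A family $\F$ of subsets of $[n]$ is
\textit{$\mathcal P$-saturated} if it has no induced copy of $\mathcal P$, while
$\F\cup\{S\}$ has one for every subset $S$ of $[n]$ outside $\F$. We write
$\sat(n,\mathcal P)$ for the least size of such a family. All copies below are
induced.

Our subject is the \textit{butterfly} $\mathcal B$ (Figure 1), in which two
incomparable minimal elements both lie below two incomparable maximal elements.
\begin{center}
\begin{tikzpicture}
\node (a) at (0,1.5) {\textbullet};
\node (b) at (2,1.5) {\textbullet};
\node (c) at (0,0) {\textbullet};
\node (d) at (2,0) {\textbullet};
\draw (a)--(c)--(b)--(d)--(a);
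\node at (1,-0.7) {Figure 1: $\mathcal B$};
\end{tikzpicture}
\end{center}
Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara} showed
that $\sat(n,\mathcal B)\geq\log_2 n$, and Ivan \cite{ivan} raised this to $n+1$.
Her bound has the right order, since Keszegh, Lemons, Martin, P\'alv\"olgyi and
Patk\'os \cite{keszegh} proved that $\sat(n,\mathcal B)\leq 6n-10$ for $n\geq3$.
Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} used a similar argument for
their `posets with legs'. Liu \cite{liu} then treated all posets with two
incomparable elements lying below everything else, and his proof is the simplest
one we know for the butterfly. Ivan's bound also follows by combining a gluing
inequality of Ivan and Jaffe \cite[Proposition 5]{gluing} with the saturation
number of the three-point fork, found in \cite{ferrara}.

The proofs in \cite{ivan, freschi, liu} use saturation in two stages. If $\{i\}$
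is missing from the family, one adds it and takes a resulting copy whose other
minimal element $C$ is as large as possible. One then adds $C\cup\{i\}$ and
compares the new copy with the old one, according to the position of
$C\cup\{i\}$, to show that this set was in the family already. The old copy is
used again to show that different $i$ give different sets.

We keep Ivan's idea of adding $i$ to a maximal $C$, but we choose $C$ by a simpler
rule: the members of the family inside $C\cup\{i\}$ should form a chain. The first
stage then disappears, together with the comparison of two copies and the
distinction between present and missing singletons. The rule also makes it
immediate that different $i$ give different sets. The whole proof is in Section 2,
and the later sections give two further uses of it.

We mention that saturation for posets goes back to Gerbner, Keszegh, Lemons,
Palmer, P\'alv\"olgyi and Patk\'os \cite{gerbner}, and that the induced version
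was introduced in \cite{ferrara}.

\section{The lower bound on $\sat(n,\mathcal B)$}

In this section we find, for each $i\in[n]$, two members of a saturated family
that differ only in $i$, and we check that the larger one determines $i$.

Fix a $\mathcal B$-saturated family $\F$. We call a set $S\subseteq[n]$, not
necessarily in $\F$, \textit{thin} if the members of $\F$ contained in $S$ form a
chain. Subsets of thin sets are thin.

\begin{lemma}\label{lem:key}
Let $i\in[n]$, and let $C$ be maximal among the members of $\F$ for which
$i\notin C$ and $C\cup\{i\}$ is thin. Then $C\cup\{i\}\in\F$.
\end{lemma}

\begin{proof}
If not, $C\cup\{i\}$ forms a butterfly with three members of $\F$. Being thin, it
is a minimal element of this butterfly. Name the other elements as shown.
\begin{center}
\begin{tikzpicture}
\node[label=above:{$A$}] (a) at (0,1.5) {\textbullet};
\node[label=above:{$B$}] (b) at (3,1.5) {\textbullet};
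\node[label=below:{$C\cup\{i\}$}] (c) at (0,0) {\textbullet};
\node[label=below:{$D$}] (d) at (3,0) {\textbullet};
\draw (a)--(c)--(b)--(d)--(a);
\end{tikzpicture}
\end{center}
The set $A\cap B$ is thin, since two incomparable members of $\F$ inside it would
form a butterfly with $A$ and $B$. Hence $C$ and $D$ are comparable. As $D$ is
incomparable to $C\cup\{i\}$, this forces $C\subsetneq D$ and $i\notin D$. But
$D\cup\{i\}\subseteq A\cap B$ is thin, contradicting the maximality of $C$.
\end{proof}

\begin{theorem}[Ivan \cite{ivan}]\label{thm:main}
$\sat(n,\mathcal B)\geq n+1$ for every $n\geq 1$.
\end{theorem}

\begin{proof}
The empty set lies in no butterfly, so $\emptyset\in\F$. For each $i$ the set
$\emptyset\cup\{i\}$ is thin, so a set $C$ as in Lemma \ref{lem:key} exists, and
$S_i=C\cup\{i\}$ is a non-empty thin member of $\F$ with
$S_i\setminus\{i\}\in\F$. If $S_i=S_j$ with $i\neq j$, then this thin set contains
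the incomparable members $S_i\setminus\{i\}$ and $S_i\setminus\{j\}$, which is
impossible. So $\emptyset,S_1,\dots,S_n$ are $n+1$ distinct members of $\F$.
\end{proof}

\section{A further consequence for singletons}

In Section 2 we obtained $C$ by going up from the empty set. Going up from a
singleton instead gives the second bound of \cite{ivan}, with no separate analysis
of the missing pairs.

\begin{theorem}[Ivan \cite{ivan}]
If a $\mathcal B$-saturated family $\F$ has exactly $k$ singletons, then
$|\F|\geq\binom k2+k(n-k)$.
\end{theorem}

\begin{proof}
Let $K=\{j:\{j\}\in\F\}$. For $j\in K$ and $i\in[n]\setminus K$, the set
$\{j\}\cup\{i\}$ is thin, so we may apply Lemma \ref{lem:key} with some
$C\supseteq\{j\}$. The thin member $C\cup\{i\}$ determines $i$, as in Theorem
\ref{thm:main}. It also determines $j$, because a thin set contains at most one
singleton of $\F$. This gives $k(n-k)$ thin members.

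The $\binom k2$ pairs $\{j,l\}\subseteq K$ are not thin, so it is enough to show
that they belong to $\F$ (this is Lemma 1 of \cite{ivan}). Otherwise such a pair
forms a butterfly with three members of $\F$. If it is a minimal element, then
$\{j\}$, $\{l\}$ and the two maximal elements form a butterfly in $\F$. If it is a
maximal element, then the minimal ones are $\{j\}$ and $\{l\}$, so the other
maximal element contains $\{j,l\}$. Both are impossible.
\end{proof}

\section{Extensions and open questions}

In this last section we replace the two minimal elements of the butterfly by an
antichain of any size $k\geq2$. The case $k=2$ of the result below is Liu's theorem
\cite{liu}. For larger $k$, Brownlie and Jaffe \cite{brownlie} proved the lower
bound $n/2$ for the poset with three incomparable points below a fourth, and Ivan
and Jaffe \cite{sums} proved linear lower bounds for a class that includes all
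complete multipartite posets other than chains. We have not found the bound $n+1$
in this generality in the literature. The final count is a standard one, familiar
from proofs of Bondy's theorem on induced subsets \cite{bondy}.

\begin{proposition}\label{prop:legs}
Let $k\geq2$, and let $\mathcal P$ be a finite poset with $k$ pairwise
incomparable elements, each of which is below all the remaining elements. Then
$\sat(n,\mathcal P)\geq n+1$.
\end{proposition}

\begin{proof}
Call these $k$ elements the \textit{legs}, and let $\F$ be
$\mathcal P$-saturated. Since $\mathcal P$ has no least element, $\emptyset\in\F$.
We now call a set \textit{thin} if it contains no $k$ pairwise incomparable members
of $\F$. Singletons are thin, so for each $i$ we may choose $C\in\F$ maximal such
that $i\notin C$ and $C\cup\{i\}$ is thin.

Suppose that $C\cup\{i\}\notin\F$. Then it lies in a copy of $\mathcal P$ whose
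other elements are in $\F$, and being thin it is a leg. Let $D_1,\dots,D_{k-1}$ be
the other legs, and let $I$ be the intersection of the non-legs, with $I=[n]$ if
there are none. Any $k$ pairwise incomparable members of $\F$ inside $I$ would lie
strictly below every non-leg, giving a copy of $\mathcal P$ in $\F$. So $I$ is
thin, and $C$ is comparable to some $D_r$. As $D_r$ is incomparable to
$C\cup\{i\}$, we get $C\subsetneq D_r$ and $i\notin D_r$. But
$D_r\cup\{i\}\subseteq I$ is thin, contradicting the maximality of $C$.

Thus, for every $i$, two members of $\F$ differ exactly in $i$. The indicator
vectors of the members of $\F$ therefore span $\mathbb R^n$. One of them is the
zero vector, so $|\F|\geq n+1$.
\end{proof}

Taking complements gives the same bound for the dual of $\mathcal P$. In
particular, it holds for every complete bipartite poset on at least three points,
including the posets $K_{2,k}$ and $K_{k,k}$ considered in \cite{ivan}. This agrees
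with the conjecture of \cite{keszegh} that every saturation number is either
bounded or at least $n+1$.

Since the butterfly is self-dual, taking complements in Section 2 also produces a
second list of $n$ members of $\F$. Our argument does not control how much the two
lists overlap, which suggests the following.

\begin{question}
Is $\sat(n,\mathcal B)\geq 2n$ for all $n$?
\end{question}

\end{document}
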